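\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An equivalence theorem for mean-square convergence of Runge--Kutta
methods for SDEs with locally Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Necessary and sufficient conditions are found for implicit Runge--Kutta schemes
to have bounded moments, and hence to converge in mean square, for stochastic
differential equations (SDE) which satisfy a one-sided Lipschitz condition. For
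any non-affine polynomial drift the condition is $|R(\infty)|\le1$, where $R$ is
the stability function; A-stability is not needed. For the whole class of drifts
of polynomial growth, and methods with abscissae distinct modulo one, the
condition is algebraic stability. This answers two questions of Tretyakov and
Zhang and shows that standard L-stable methods can diverge. For methods with
$|R(\infty)|>1$ and deterministic initial data, a critical time is identified at
which boundedness of moments is lost.
\end{abstract}

\section{Introduction}

Consider the It\^o system
\begin{equation}\label{sde}
dX=a(t,X)\,dt+\sigma(t,X)\,dw,\qquad 0\le t\le T,\qquad X(0)=X_0,
\end{equation}
in $\R^d$. Here $w$ is an $m$-dimensional Wiener process, $\sigma$ is a matrix
with columns $\sigma_1,\dots,\sigma_m$, and $X_0$ is independent of $w$. The
coefficients may grow superlinearly, subject to a one-sided Lipschitz condition.

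For globally Lipschitz coefficients, Milstein's theorem \cite{Mil} reduces
mean-square convergence to estimates of the error made in one step. Tretyakov
and Zhang \cite{TZ} extended it to the present setting under one more hypothesis:
the moments of the scheme must be bounded uniformly in the step size. This
hypothesis fails for the explicit Euler scheme \cite{HJK11}. As observed in
\cite{TZ}, it does not follow from consistency, and it has to be verified method
by method.

Convergence is now known for backward Euler schemes \cite{HMS,BIK},
$\theta$-methods with $\theta\ge1/2$ \cite{MS,WWD}, BDF2 \cite{AK} and implicit
Milstein schemes \cite{Wang}. It is also known for explicit schemes which are
tamed, balanced or stripped of their exploding paths \cite{HJK12,HJ,TZ,Joh}. The
proofs for the implicit methods rest on energy inequalities of B- or G-stability
type. Many standard stiff solvers are not B-stable, and we know of no criterion
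which decides whether they converge. Two questions were left open in
\cite[Section 4]{TZ} even for the one-stage fully implicit schemes of \cite{MRT}:
whether the mid-point rule has bounded moments for unbounded diffusion, and
whether the schemes with implicitness parameter below $1/2$ diverge.

In this paper we decide the moment hypothesis from the Runge--Kutta tableau. For
a polynomial drift, only the value of the stability function at infinity
matters. The reason is a structural property of monotone polynomial maps, which
makes the method asymptotically linear far from the origin. For general drifts
the condition is algebraic stability. Both results are stated in
Section~\ref{sec:main} and proved in Appendices~\ref{app:thm} and~\ref{app:lem}.
Section~\ref{sec:full} answers the two questions of \cite{TZ}.
Section~\ref{sec:esd} treats methods with an explicit first stage. In
Section~\ref{sec:crit} we show that a method which is unstable at infinity may
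still converge from deterministic data, either on all time intervals or with
moments bounded up to a critical time. Examples are given in Section~\ref{sec:ex}.

\section{Equivalence theorem}\label{sec:main}

Let $h=T/N$ be sufficiently small and $t_k=kh$. We write $|\cdot|$ for the
Euclidean norm, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $U(x)=1+|x|^2$.
The letters $K$ and $c$ stand for positive constants independent of $h,k,t,x$.
They may depend on the order $p$ of the moment considered.

\begin{assumption}\label{as:sde}
(i) All moments of $X_0$ are finite.

(ii) For every $p_0\ge1$ there is $C_1\ge0$ such that
\[
(x-y,a(t,x)-a(t,y))+\tfrac{2p_0-1}{2}|\sigma(t,x)-\sigma(t,y)|^2\le C_1|x-y|^2 .
\]
(iii) There is $\varkappa\ge1$ such that
\[
|a(t,x)-a(t',y)|+|\sigma(t,x)-\sigma(t',y)|
\le K(1+|x|+|y|)^{\varkappa}\bigl(|x-y|+|t-t'|^{1/2}\bigr).
\]
\end{assumption}

From now on $C_1$ is the constant for $p_0=1$. Taking $y=0$ in (ii), we get for
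every $p\ge1$
\begin{equation}\label{khas}
2(x,a(t,x))+(2p-1)|\sigma(t,x)|^2\le KU(x).
\end{equation}
In particular, all moments of $X(t)$ are bounded on $[0,T]$.

Fix an $s$-stage Runge--Kutta method with matrix $A=(A_{ij})$, weights $b_i$
summing to one, and abscissae $c_i\in[0,1]$. We impose the usual condition for
solvability of the stage equations.

\begin{assumption}\label{as:rk}
There is a positive diagonal matrix $\Lambda$ such that $v^\top\Lambda Av>0$ for
all $v\ne0$.
\end{assumption}

It holds for Gauss and Radau methods and for all diagonally implicit methods with
positive diagonal \cite[Section IV.14]{HW}. The stability function has the limit
\[
R_\infty=1-b^\top A^{-1}\one
\]
at infinity. The method is \emph{algebraically stable} if all $b_i\ge0$ and the
matrix $M$ with entries $M_{ij}=b_iA_{ij}+b_jA_{ji}-b_ib_j$ is positive
semidefinite.

Put $t^j=t+c_jh$ and $\Delta w=w(t+h)-w(t)=\sqrt h\,\xi$. We consider one-step
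approximations $x\mapsto\bar X$ of the form
\begin{equation}\label{rk}
Y_i=x+e_i+\sum_{j=1}^sA_{ij}F_j,\qquad F_j=ha(t^j,Y_j),\qquad
\bar X=x+e_0+\sum_{j=1}^sb_jF_j .
\end{equation}
The noise terms $e=(e_0,\dots,e_s)$ depend on $t,x,h$ and on the increments of
$w$ over $[t,t+h]$. Iteration of \eqref{rk} from $X_0$ defines $X_k$. Let
$Y^0,F^0$ be the stages for $e=0$, and put
\[
\Psi=x+\sum_jb_jF^0_j,\qquad S=\sum_jb_j\sigma(t^j,Y^0_j).
\]
Call a random vector $\eta$ \emph{small} if
\[
|\E\eta|\le Kh(1+|x|),\qquad \|\eta\|_p\le K\sqrt h\,(1+|x|)\quad\text{for all }p\ge1 .
\]
The scheme is \emph{admissible} in either of the following cases.
\begin{itemize}
\item[(N1)] All of $e_0,\dots,e_s$ are small.
\item[(N2)] $e_1=\dots=e_s=0$ and $\bar X=\Psi+S\Delta w$.
\end{itemize}
Case (N1) is meant for globally Lipschitz diffusion. It allows noise inside the
stages and higher-order stochastic terms with coefficients of linear growth. Case
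(N2) allows superlinear diffusion.

A scheme has \emph{bounded moments} if $\max_k\E|X_k|^p\le K$ for every $p$. It
has \emph{local order} $q>0$ if for every $p$ there is $\alpha$ such that the
solution $X_{t,x}$ started from $(t,x)$ satisfies
\[
|\E(X_{t,x}(t+h)-\bar X)|\le K(1+|x|)^\alpha h^{q+1},\qquad
\|X_{t,x}(t+h)-\bar X\|_p\le K(1+|x|)^\alpha h^{q+1/2}.
\]
By \cite[Theorem 2.1]{TZ}, under Assumption~\ref{as:sde} a scheme of local order
$q$ with bounded moments converges with order $q$, that is,
\begin{equation}\label{order}
\max_k\|X(t_k)-X_k\|_p\le Kh^q\quad\text{for all }p\ge1 .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:sde} and~\ref{as:rk} hold and that the scheme is
admissible.

(i) Let $a$ be a polynomial in $x$, independent of $t$ and not affine. If
$|R_\infty|\le1$, the scheme has bounded moments. If $|R_\infty|>1$, there is
$X_0$ with all moments finite for which $\E|X_N|^p\to\infty$ for every $p>0$.

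(ii) If the method is algebraically stable, then for any drift and all integers
$p\ge1$
\[
\max_k\E U(X_k)^p\le K\,\E U(X_0)^p .
\]

(iii) Suppose that the method is not algebraically stable and that its abscissae
are distinct modulo one. Then there is a smooth drift on $[0,1]\times\R^2$, with
$C_1=0$ and all derivatives of polynomial growth, such that for
$dX=a(t,X)dt+dw$, $X_0=0$, $T=1$,
\[
\limsup_{N\to\infty}\E|X_N|^p=\infty\quad\text{for every }p>0 .
\]
This holds for the scheme (N2) and for the fully implicit scheme of
Section~\ref{sec:full}.
\end{theorem}

The proof is in Appendix~\ref{app:thm}. It rests on four lemmas, proved in
Appendix~\ref{app:lem} under the same assumptions. The first describes polynomial
drifts.

\begin{lemma}\label{lem:poly}
Let $a$ be a polynomial independent of $t$, and put
\[
D(x)=(C_1+1)|x|^2-(x,a(x)-a(0))\ge|x|^2 .
\]
There are complementary orthogonal projections $P$ and $Q$, with $P\neq0$ unless
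$a$ is affine, such that
\begin{equation}\label{struct}
|Px|^3\le KD(x),\qquad |Qa(x)|\le K\bigl(1+\sqrt{D(x)}\bigr).
\end{equation}
Consequently, if $\varrho\ge h^{-4}$ and $|y|+h|a(y)|\le K\varrho$, then
\begin{equation}\label{graph}
|Py|+h|Qa(y)|\le K'h\varrho,\qquad |\sigma(t,y)|\le K'\varrho ,
\end{equation}
where $K'$ is independent of $h$, $\varrho$ and $y$.
\end{lemma}

\begin{lemma}\label{lem:stage}
If $hC_1$ is small enough, the system $Y_i=u_i+\sum_jA_{ij}F_j$,
$F_j=ha(t^j,Y_j)$, has a unique solution for every $u$. The solutions for $u$ and
$u'$ satisfy $|Y-Y'|+|F-F'|\le K|u-u'|$. In particular,
\begin{equation}\label{stage}
|Y^0|+|F^0|\le K(1+|x|),\qquad |Y^0_i-x|\le Kh\max_j|a(t^j,x)| .
\end{equation}
\end{lemma}

The other two lemmas concern the following inequalities, each required for all
integers $p\ge1$:
\begin{align}
\E U(\bar X)^p&\le(1+Kh)\,U(x)^p,\label{good}\\
\E U(\bar X)^p&\le K\,U(x)^p.\label{crude}
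\end{align}

\begin{lemma}\label{lem:inner}
Every admissible scheme satisfies \eqref{crude} for all $x$, and \eqref{good} for
$|x|\le h^{-\gamma}$, where $\gamma=1/(4\varkappa+4)$.
\end{lemma}

\begin{lemma}\label{lem:mom}
Consider any one-step scheme whose initial value has all moments bounded
uniformly in $h$. Suppose that \eqref{good} holds for $|x|\le h^{-\gamma}$, and
let $\tau_0$ be the first $k$ with $|X_k|>h^{-\gamma}$. Then for all $p,r\geq1$
\begin{equation}\label{stop}
\max_k\E\bigl[|X_k|^p;\,\tau_0>k\bigr]\le K,\qquad \Pb(\tau_0\le N)\le Kh^r .
\end{equation}
If also \eqref{good} holds for $|x|\ge h^{-4}$ and \eqref{crude} holds for all
$x$, then the scheme has bounded moments.
\end{lemma}

The scheme (N2) has local order $1/2$. Indeed, by \eqref{stage} it differs from
the Euler step by $h\eta_1+\eta_2\Delta w$ with deterministic
$|\eta_i|\le K(1+|x|)^{\alpha}\sqrt h$. The Euler step has local order $1/2$ by
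Assumption~\ref{as:sde}(iii) and the bound
$\|X_{t,x}(t')-x\|_p\le K(1+|x|)^{\alpha}\sqrt{t'-t}$. Thus
Theorem~\ref{thm:main} and \eqref{order} give the following.

\begin{corollary}
(i) For a non-affine polynomial drift, an admissible scheme of local order $q$
converges with order $q$ for every $X_0$ with finite moments if and only if
$|R_\infty|\le1$.

(ii) If the abscissae are distinct modulo one, the scheme (N2) converges with
order $1/2$ for every SDE satisfying Assumption~\ref{as:sde} if and only if the
method is algebraically stable.

When either condition fails, the mean-square error is unbounded in the examples
of Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Discussion}

\textbf{1.} By Lemma~\ref{lem:mom}, the moments are not affected by what the
method does in the zone $h^{-\gamma}<|x|<h^{-4}$, as long as \eqref{crude} holds.
Beyond this zone a polynomial drift is, in each direction, either infinitely
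stiff or not stiff at all. This is why only $R_\infty$ matters. A general drift
can keep its stiffness of order $1/h$ over an exponentially large range of $|x|$.

\textbf{2.} Lemma~\ref{lem:stage} is classical \cite{CHS,HW}. The energy identity
used for Theorem~\ref{thm:main}(ii) and the linear test problem used for (iii)
come from the deterministic theory \cite{BB,Cr}. Lemma~\ref{lem:mom} is a form of
the rare-event argument of \cite{HJ} and \cite[Lemma 3.1]{TZ}, and proving
divergence by a rare event of fast growth goes back to \cite{HJK11}.
Lemma~\ref{lem:poly} has relatives for convex polynomials \cite{Sch,SSW}, but here
the drift need not be a gradient.

\textbf{3.} The constants in Theorem~\ref{thm:main}(i) depend on the polynomial,
so no uniformity in the stiffness is claimed. The drift in part (iii) depends on
$t$. We do not determine the exact condition for time-independent drifts which
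are not polynomial, nor for general drifts when two abscissae coincide modulo
one. In these cases algebraic stability remains sufficient.

\section{Fully implicit schemes}\label{sec:full}

In this section let $\sigma_r$ be continuously differentiable in $x$. Let
$\sigma_r$ and $(\nabla\sigma_r)\sigma_r$ be globally Lipschitz in $x$ and bounded
at $x=0$, uniformly in $t$. Following \cite{MRT}, let $\zeta$ be $\xi$ with each
component truncated at $\pm\sqrt{2l|\ln h|}$, where $l\ge1$. Put
$\lambda=\sum_{i,j}b_iA_{ij}$. The fully implicit scheme is \eqref{rk} with
\begin{gather*}
e_i=\sum_jA_{ij}H_j,\qquad e_0=\sum_jb_jH_j,\\
H_j=\sqrt h\,\sigma(t^j,Y_j)\zeta-\lambda h\sum_{r=1}^m\bigl((\nabla\sigma_r)\sigma_r\bigr)(t^j,Y_j).
\end{gather*}

\begin{lemma}\label{lem:full}
The fully implicit scheme is well defined and satisfies (N1).
\end{lemma}

\begin{proof}
The map $Y\mapsto H(Y)$ has Lipschitz constant at most $K\sqrt{h|\ln h|}$. By
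Lemma~\ref{lem:stage} and the contraction principle, the stage equations have a
unique solution, and
\[
|Y-Y^0|\le K|H(Y^0)|\le K\sqrt h\,(1+|\zeta|)(1+|x|).
\]
Hence $H_j=\sqrt h\,\sigma(t^j,Y_j^0)\zeta+O\bigl(h(1+|\zeta|)^2(1+|x|)\bigr)$.
The vector $Y^0$ is deterministic, $\E\zeta=0$ and $|\zeta|\le|\xi|$, so $H_j$ is
small.
\end{proof}

The family studied in \cite[Section 4]{TZ} is the case $s=1$,
$A_{11}=c_1=\lambda$. Here $M=2\lambda-1$ and $R_\infty=1-1/\lambda$, so both
conditions of Theorem~\ref{thm:main} read $\lambda\ge1/2$. The proofs of
Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:full} use no regularity in $t$. We
therefore obtain the answers to both questions.

\begin{proposition}\label{prp:full}
Let $a$ be continuous and one-sided Lipschitz. For $1/2\le\lambda\le1$, which
includes the mid-point rule, the one-stage fully implicit scheme satisfies
$\E|X_k|^{2p}\le K(1+\E|X_0|^{2p})$ for all integers $p\ge1$. For
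$0<\lambda<1/2$ it diverges in mean square for an SDE with additive noise and
$X_0=0$ which satisfies Assumption~\ref{as:sde}.
\end{proposition}

\section{Methods with an explicit first stage}\label{sec:esd}

The trapezoidal rule, TR-BDF2 and similar methods have a singular matrix. For a
polynomial drift $a(x)$, consider the scheme
\begin{equation}\label{esd}
Y_0=x,\qquad Y_i=x+\sum_{j=0}^sA_{ij}F_j+c_i\sigma(t,x)\Delta w,\qquad
F_j=ha(Y_j),\qquad \bar X=Y_s,
\end{equation}
where $c_i=\sum_{j=0}^sA_{ij}$ and $c_s=1$. Let $A=(A_{ij})_{i,j\ge1}$ satisfy
Assumption~\ref{as:rk}. The limit of the stability function is now
$R_\infty=-\sum_{i=1}^s(A^{-1})_{si}A_{i0}$.

\begin{proposition}\label{prp:esd}
If Assumption~\ref{as:sde} holds and $|R_\infty|\le1$, then \eqref{esd} has
bounded moments and converges with order $1/2$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:mom} in the variable $y=x-ha(x)$, for which
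$\bar y=Y_s-F_s$. By Lemma~\ref{lem:stage} with $s=1$ and by \eqref{khas}, the
change of variable is bijective and
\[
|x|+h|a(x)|+\sqrt h\,|\sigma(t,x)|\le K(1+|y|).
\]
Thus $|Y|+|F|\le K\varrho$ with $\varrho=(1+|y|)(1+|\xi|)$, which gives
\eqref{crude}. Lemma~\ref{lem:stage} also gives
$\|Y_j-x\|_p\le K\sqrt h(1+|y|)^{\varkappa+1}$, whence
\begin{equation}\label{FF}
\|F_j-F_0\|_p\le Kh^{3/2}(1+|y|)^{2\varkappa+1}.
\end{equation}

Let $|y|\le h^{-\gamma}$. We have
$\bar y=x+\sigma(t,x)\Delta w+\sum_jA_{sj}(F_j-F_s)$, and the sum has $L^p$ norm
at most $Kh$. Since $|y|^2\ge|x|^2-2h(x,a(x))$, \eqref{khas} gives
\[
|x|^2+(2p-1)h|\sigma(t,x)|^2\le|y|^2+KhU(y).
\]
Now \eqref{good} follows from \eqref{gauss} below and Minkowski's inequality for
the $1$-Lipschitz function $\sqrt U$.

Let $|y|\ge h^{-4}$. By \eqref{graph}, $|\sigma(t,x)|\le K(1+|y|)$, and all $PY_j$
and $QF_j$, $0\le j\le s$, are $O(h\varrho)$. So $y=Qx-PF_0+O(h\varrho)$ and
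$\bar y=QY_s-PF_s+O(h\varrho)$. Projecting \eqref{esd} shows that $QY_s-Qx$ and
$PF_s-R_\infty PF_0$ are small, with $y$ in place of $x$ in the definition. Hence
$\bar y=Qy+R_\infty Py+\eta$ with $\eta$ small, and \eqref{good} follows from
\eqref{Z} below.

The moments are therefore bounded. By \eqref{FF}, $\bar X$ differs from the Euler
step by $O(h^{3/2})$ with a polynomial factor, so the local order is $1/2$.
\end{proof}

\section{A critical time horizon}\label{sec:crit}

The divergence in Theorem~\ref{thm:main}(i) is started by a random $X_0$. If $X_0$
is deterministic, the noise has to carry the scheme into the unstable region, and
the outcome depends on how fast the diffusion grows.

\begin{theorem}\label{thm:crit}
Consider the scheme (N2) with deterministic $X_0$, under
Assumptions~\ref{as:sde} and~\ref{as:rk}. Let $a(x)$ be a polynomial of degree
$n\ge3$ with $(x,a(x))\le K-c|x|^{n+1}$.

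(i) If $|\sigma(t,x)|\le K(1+|x|)^\nu$ with $0\le\nu<1$, the scheme has bounded
moments for every $T$, whatever the value of $R_\infty$.

Suppose instead that $d=m=1$, that $a$ has leading term $-x^n$, and that
\[
\sigma(x)=\beta(1+x^2)^{\nu/2},\qquad \beta>0,\qquad 1\le\nu<(n+1)/2 .
\]
Let $X_0\ge1$, all $b_j>0$, $|R_\infty|>1$ and $p\ge1$.

(ii) If $\nu>1$, then $\E|X_N|^p\to\infty$ for every $T>0$.

(iii) If $\nu=1$, there is $V\in(0,\infty)$, independent of $p$ and $T$, such that
$\max_k\E|X_k|^p$ is bounded when $pT\ln|R_\infty|<V$, while
$\E|X_N|^p\to\infty$ when $pT\ln|R_\infty|>V$.
\end{theorem}

The constant $V$ is the action defined in \eqref{V}. The proof uses the method of
Freidlin and Wentzell \cite{FW} in discrete time \cite{Kif}.

\begin{proof}
Put $L=h^{-1/(n-1)}$ and $\varepsilon=\sqrt h\,L^{\nu-1}$. Then
$\varepsilon^{-2}=L^{n+1-2\nu}$, and $\varepsilon$ is a positive power of $h$.

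\emph{Step 1: the stable region.} By \eqref{stage},
$\Psi=x+ha(x)+O(h^2(1+|x|)^{2n-1})$. Fix a sufficiently small
$\delta_0\in(0,1)$. Then $|\Psi|\le|x|(1-ch|x|^{n-1})$ for
$\delta_0L/2\le|x|\le\delta_0L$, and $|\Psi|\le3\delta_0L/4$ for
$|x|\le\delta_0L/2$. Also $|S|\le KL^\nu$ in both regions. So the scheme can leave
the ball of radius $\delta_0L$ only in a step with $|\xi|\ge c/\varepsilon$, and
\begin{equation}\label{leave}
\Pb\bigl(\max_k|X_k|>\delta_0L\bigr)\le KNe^{-c/\varepsilon^2}.
\end{equation}
If $\nu<1$, then $\varepsilon^{-2}/N\to\infty$. By \eqref{crude},
$\E|X_k|^{2p}\le K^N$, so by the Cauchy--Schwarz inequality the event in
\eqref{leave} contributes $o(1)$ to $\E|X_k|^p$. By \eqref{stop}, its complement
contributes at most $K+L^p\,\Pb(\tau_0\le N)\le K$. This proves (i).

\emph{Step 2: the unstable region.} Turn to the scalar case, and let $|x|\ge L$.
From $|F^0|\le K|x|$ we get $|Y_j^0|\le KL(|x|/L)^{1/n}$. Since
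$\Psi=R_\infty x+b^\top A^{-1}Y^0$,
\begin{equation}\label{far}
|\Psi-R_\infty x|\le K|x|(|x|/L)^{1/n-1},\qquad \sqrt h\,S\le K\varepsilon|x| .
\end{equation}
Fix $\rho\ge1$ such that the first bound is at most $(|R_\infty|-1)|x|/2$ for
$|x|\ge\rho L$. Let $\tau$ be the first $k$ with $|X_k|\ge\rho L$. With
conditional probability tending to one, $|\xi|\le\varepsilon^{-1/2}$ in all steps
after $\tau$. On this event $|X_k|$ grows geometrically, and by \eqref{far} the
growth factor is $|R_\infty|+o(1)$ in all but $o(N)$ of these steps. Thus
\begin{equation}\label{lowmom}
\E|X_N|^p\ge\tfrac12\,\Pb(\tau\le N^{3/4})\,|R_\infty|^{pN-o(N)} .
\end{equation}

\emph{Step 3: a lower bound for the escape probability.} Let $0<y_0\le\delta_0$.
Define
\[
\theta(x)=\sqrt h+hx^{n-1},\qquad x_0=X_0,\qquad
x_{k+1}=\min\{(1+\theta(x_k))x_k,\;y_0L\}.
\]
This sequence reaches $y_0L$ in at most $Kh^{-1/2}|\ln h|$ steps. Suppose that
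$|X_k-x_k|\le hx_k$. Since $\delta_0$ is small, \eqref{stage} gives
$|\Psi-x_k|\le K\theta(x_k)x_k$ and $cx_k^\nu\le S\le Kx_k^\nu$. The conditional
probability of $|X_{k+1}-x_{k+1}|\le hx_{k+1}$ is therefore at least
$h^K\exp(-K\theta(x_k)^2x_k^{2-2\nu}/h)$. Moreover,
\[
\frac1h\sum_k\theta(x_k)^2x_k^{2-2\nu}\le\frac Kh\int_1^{2y_0L}\theta(x)x^{1-2\nu}dx
\le Kh^{-1/2}|\ln h|+Ky_0^{n+1-2\nu}\varepsilon^{-2},
\]
with $K$ independent of $y_0$.

In the variable $y=x/L$, one step is $\Psi/L+\varepsilon(S/L^\nu)\xi$. By
Lemma~\ref{lem:stage}, $\Psi/L$ and $S/L^\nu$ converge locally uniformly to
\[
\bar\Psi(y)=y-\sum_jb_j\bar Y_j^n,\qquad \bar S(y)=\beta\sum_jb_j|\bar Y_j|^\nu,
\qquad\text{where }\ \bar Y_i=y-\sum_jA_{ij}\bar Y_j^n .
\]
These functions are locally Lipschitz. The first is odd, and the second is even
and positive for $y\ne0$. Put $I(y,y')=(y'-\bar\Psi(y))^2/(2\bar S(y)^2)$. Take
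any nonzero $y_1,\dots,y_J$ with $|y_J|\ge\rho$. After reaching $y_0$, require the
rescaled scheme to follow these points to within $h$, ending in
$\{|y|\ge\rho\}$. The Gaussian transition densities then give
\begin{equation}\label{lowprob}
\ln\Pb(\tau\le N^{3/4})\ge-o(N)-\varepsilon^{-2}\Bigl(Ky_0^{n+1-2\nu}
+\sum_{k<J}I(y_k,y_{k+1})+o(1)\Bigr).
\end{equation}
If $\nu>1$, then $\varepsilon^{-2}=o(N)$, and (ii) follows from \eqref{lowmom}.

\emph{Step 4: the exact exponent.} Let $\nu=1$, so that $\varepsilon^2=h$. For
small $\delta>0$ put
\begin{equation}\label{V}
V_\delta=\inf\sum_{k<J}I(y_k,y_{k+1}),\qquad V=\liminf_{\delta\to0}V_\delta .
\end{equation}
The infimum is over finite sequences with $|y_0|\le\sqrt\delta$,
$\delta\le|y_k|\le\rho$ for $k<J$, and $|y_J|\ge\rho$. By symmetry we may take
$y_0>0$. So \eqref{lowprob} shows that $\liminf h\ln\Pb(\tau\le N^{3/4})$ is
finite and at least $-V$. We claim that
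\begin{equation}\label{upprob}
\limsup_{h\to0}h\ln\Pb(\tau\le N)\le-\min\{V_\delta,\,c/\delta\}.
\end{equation}

Divide $\{\delta<|y|<\rho\}$ into at most $K/\mu$ intervals of length at most
$\mu$, with $\pm\sqrt\delta$ among the endpoints. Add the cells
$\{|y|\le\delta\}$ and $\{|y|\ge\rho\}$. On the event $\tau\le N$, erase the loops
from the sequence of cells visited up to time $\tau$. This leaves distinct cells
$B_0,\dots,B_J$, from the inner cell to the outer one, such that the one-step
transitions $B_k\to B_{k+1}$ occur at increasing times. By the Markov property,
\[
\Pb(\tau\le N)\le\sum_{B_0,\dots,B_J}N^J\prod_{k<J}\ \sup_{y\in B_k}\Pb(y\to B_{k+1}).
\]
The number of terms and the values of $J$ are bounded independently of $h$.

On $B_0$ we have $|\Psi|+S\le K\delta L$. So the first factor is at most
$2e^{-c/(\delta h)}$ unless $B_1\subset[-\sqrt\delta,\sqrt\delta]$. For $k\ge1$
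the $k$-th factor is at most $\exp(-(I_k-o(1))/h)$, where $I_k$ is the infimum of
$I$ over $B_k\times B_{k+1}$. Suppose that $B_1\subset[-\sqrt\delta,\sqrt\delta]$.
Choose any $y_k\in B_k$ for $1\le k<J$, and let $y_J$ be a point of $B_J$ nearest
to $\bar\Psi(y_{J-1})$. The Lipschitz property gives
$I(y_k,y_{k+1})^{1/2}\le I_k^{1/2}+K_\delta\mu$. By Minkowski's inequality,
\[
V_\delta^{1/2}\le\Bigl(\sum_{1\le k<J}I_k\Bigr)^{1/2}+K_\delta\,\mu\sqrt J .
\]
Since $J\le K/\mu$, letting $\mu\to0$ proves \eqref{upprob}.

Now let $\delta\to0$. We find that $V<\infty$ and that both
$h\ln\Pb(\tau\le N^{3/4})$ and $h\ln\Pb(\tau\le N)$ tend to $-V$. By
\eqref{leave}, $V>0$.

\emph{Step 5: the moments.} If $pT\ln|R_\infty|>V$, divergence follows from
\eqref{lowmom}. Let $pT\ln|R_\infty|<V$. For any $\eta>0$ and small $h$,
\eqref{far} and \eqref{crude} give
$\|\bar X\|_p\le(|R_\infty|+\eta)|x|+K_\eta L$ for all $x$. By \eqref{crude}, each
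moment of $X_\tau$ on the event $\tau\le N$ is bounded by a power of $1/h$. The
Markov property and H\"older's inequality yield
\[
\E\bigl[|X_k|^p;\,\tau\le k\bigr]\le h^{-K}(|R_\infty|+\eta)^{pN}\,\Pb(\tau\le N)^{1-\eta},
\]
which tends to zero if $\eta$ is small. On the event $\tau>k$ we have
$|X_k|\le\rho L$, and \eqref{stop} applies as in Step 1.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\rm
Gauss and Radau methods are algebraically stable \cite[Section IV.12]{HW}. Every
admissible scheme built on them has bounded moments under
Assumption~\ref{as:sde}. This includes the fully implicit Gauss schemes.
\end{example}

\begin{example}\rm
For $0<\alpha<1$ take
\[
A=\begin{pmatrix}\alpha&0\\1-\alpha&\alpha\end{pmatrix},\qquad
b=(1-\alpha,\alpha)^\top,\qquad (c_1,c_2)=(\alpha,1).
\]
Then
\[
R(z)=\frac{1+(1-2\alpha)z}{(1-\alpha z)^2},\qquad R_\infty=0,\qquad
M=\mathrm{diag}\bigl((1-\alpha)(3\alpha-1),\,\alpha^2\bigr).
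\]
The method is A-stable exactly when $\alpha\ge1-1/\sqrt2$. Nevertheless, for
polynomial drifts the scheme (N2) converges for every $\alpha$. It converges for
all SDE satisfying Assumption~\ref{as:sde} exactly when $\alpha\ge1/3$. So
Alexander's second-order L-stable method \cite{Al}, for which
$\alpha=1-1/\sqrt2<1/3$, converges for every polynomial drift and diverges for
some smooth one. The same is true of his third-order L-stable method, which has
distinct abscissae and a negative weight.
\end{example}

\begin{example}\rm
Apply the one-stage scheme (N2) with $0<\lambda<1/2$ to
\[
dX=(1-X^5)\,dt+(1+X^2)^{\nu/2}dw,\qquad X_0=1 .
\]
For $0\le\nu<1$ it converges with order $1/2$ on every interval. For $1<\nu<3$ it
diverges on every interval. For $\nu=1$ its second moment is bounded when $T<T_*$
and tends to infinity when $T>T_*$, where
\[
T_*=\frac{V}{2\ln((1-\lambda)/\lambda)} .
\]
\end{example}

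\appendix

\section{Proof of the equivalence theorem}\label{app:thm}

We use two elementary facts. First, by the binomial formula,
\begin{equation}\label{Z}
U(\bar X)\le(1+Z)U(x),\quad \E Z\le Kh,\quad \|Z\|_p\le K\sqrt h\ \text{ for all }p
\quad\Longrightarrow\quad\eqref{good}.
\end{equation}
This applies when $\bar X=v+\eta$, where $\eta$ is small and $v$ is deterministic
with $|v|^2\le|x|^2+KhU(x)$. Second, for deterministic $v$ and $S$,
\begin{equation}\label{gauss}
\E U(v+S\Delta w)^p\le\bigl(U(v)+(2p-1)h|S|^2\bigr)^p .
\end{equation}
Indeed, by It\^o's formula and H\"older's inequality, $f(t)=\E U(v+Sw(t))^p$
satisfies $f'\le p(2p-1)|S|^2f^{1-1/p}$.

\medskip\noindent\textbf{Part (i).} Let $|x|\ge h^{-4}$. Put $\varrho=1+|x|+|e|$
in case (N1) and $\varrho=1+|x|$ in case (N2). By Lemma~\ref{lem:stage},
$|Y|+|F|\le K\varrho$. So \eqref{graph} gives $|PY_j|+|QF_j|\le Kh\varrho$. In
case (N2) it also gives $|S|\le K\varrho$, so that $e_0$ is small. Put
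$b'=A^{-\top}b$. The stage equations imply
$\sum_jb_jF_j=\sum_ib'_i(Y_i-x-e_i)$. Therefore
\[
P\bar X=R_\infty Px+P\Bigl(e_0-\sum_ib_i'e_i\Bigr)+O(h\varrho),\qquad
Q\bar X=Qx+Qe_0+O(h\varrho).
\]
In other words,
\begin{equation}\label{lin}
\bar X=R_\infty Px+Qx+\eta,\qquad\eta\text{ small}.
\end{equation}
If $|R_\infty|\le1$, then \eqref{Z} gives \eqref{good} for $|x|\ge h^{-4}$.
Lemmas~\ref{lem:inner} and~\ref{lem:mom} show that the moments are bounded.

Let $|R_\infty|=1+2\vartheta$ with $\vartheta>0$, and put
$\mathcal C=\{x:|Px|\ge\max(h^{-4},|Qx|)\}$. For $x\in\mathcal C$, Markov's
inequality gives $\Pb(|\eta|>\vartheta|Px|)\le Kh^2$. Outside this event
\eqref{lin} yields
\[
|P\bar X|\ge(1+\vartheta)|Px|\ge|Q\bar X|,
\]
so $\bar X\in\mathcal C$. Starting in $\mathcal C$, we thus have
$|X_N|\ge(1+\vartheta)^N$ with probability at least $(1-Kh^2)^N\ge1/2$. Take
$X_0$ on a line in the range of $P$, with $\Pb(|X_0|>r)=\exp(-\ln^2r)$ for
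$r\ge1$. All its moments are finite, and
\[
\E|X_N|^p\ge\tfrac12\exp(-16\ln^2h)\,(1+\vartheta)^{pN}\to\infty .
\]

\medskip\noindent\textbf{Part (ii).} It suffices to prove \eqref{good} for all
$x$. Let $x'=x+\sum_jb_jF_j$. Substituting $x=Y_i-e_i-\sum_jA_{ij}F_j$ in the
products $(x,F_i)$ gives
\[
|x'|^2=|x|^2+2\sum_ib_i(Y_i-e_i,F_i)-\sum_{i,j}M_{ij}(F_i,F_j)
\le|x|^2+2\sum_ib_i(Y_i-e_i,F_i).
\]
In case (N2), $|S|^2\le\sum_ib_i|\sigma(t^i,Y_i^0)|^2$ because $b_i\ge0$. By
\eqref{khas} and \eqref{stage},
\[
|\Psi|^2+(2p-1)h|S|^2\le|x|^2+KhU(x),
\]
and \eqref{gauss} applies. In case (N1), Lemma~\ref{lem:stage} gives
$|F-F^0|+|x'-\Psi|\le K|e|$, and \eqref{khas} gives
$(Y_i,F_i)\le Kh(U(x)+|e|^2)$. Hence
\[
|\bar X|^2\le|x|^2+KhU(x)+2(\Psi,e_0)-2\sum_ib_i(F_i^0,e_i)+K|e|^2 .
\]
The vectors $\Psi$ and $F_i^0$ are deterministic and bounded by $K(1+|x|)$, so
\eqref{Z} applies.

\medskip\noindent\textbf{Part (iii).} Identify $\R^2$ with $\mathbb C$. Fix
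$\varepsilon_0>0$ such that
$2\varepsilon_0(\max_i\sum_j|A_{ij}|+\sum_j|b_j|)\le1/4$. For $z\in\mathbb C^s$
and $Z=\mathrm{diag}(z)$ put $\mathcal R(z)=1+b^\top Z(I-AZ)^{-1}\one$.

If $b_i<0$, then $|\mathcal R(z)|>1$ when $z_i$ is small and negative and the
other components vanish. If $v^\top Mv<0$, then for small $\epsilon>0$
\[
|\mathcal R(\mathrm i\epsilon v)|^2=1-\epsilon^2v^\top Mv+O(\epsilon^3)>1 .
\]
By continuity there are $z$ and $\omega>0$ with $|\mathcal R(z)|>1$,
$|z_i|\le\varepsilon_0$ and $\mathrm{Re}\,z_i\le-\omega$ for all $i$. The
abscissae are distinct modulo one, so there is a smooth $1$-periodic function
$z(\cdot)$ with $z(c_i)=z_i$ which obeys the same two bounds.

Choose smooth nondecreasing $\varphi_1,\varphi_2:[0,\infty)\to[0,1]$ as follows.
Let $\varphi_1=0$ on $[0,1]$ and $\varphi_1=1$ on $[2,\infty)$. Let $\varphi_2=0$
on $[0,2]$, $\varphi_2=1$ on some interval $[r_*,\infty)$, and
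$r\varphi_2'(r)\le\omega/\varepsilon_0$. Put
\[
G(t,x)=\bigl(\varphi_1(|x|)\,\mathrm{Re}\,z(t)+\mathrm i\,\varphi_2(|x|)\,\mathrm{Im}\,z(t)\bigr)x .
\]
The symmetric part of the Jacobian of the first term is at most
$-\omega\varphi_1I$. That of the second term has norm at most $\omega$ and
vanishes where $\varphi_1<1$. So $G$ is one-sided Lipschitz with constant zero.
Also $|G|\le\varepsilon_0|x|$, and $G=z(t)x$ for $|x|\ge r_*$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Put $N_1=2$, $N_{j+1}=2^{8N_j}$, $r_j=N_j^{1/4}$, and
\[
a(t,x)=\sum_{j\ge1}N_j\,\chi\bigl(N_j(t-\tfrac12)\bigr)\,r_j\,G(N_jt,x/r_j).
\]
The $j$-th term vanishes unless $N_j\le|x|^4$. Hence the sum is locally finite and
all its derivatives grow polynomially. Assumption~\ref{as:sde} holds with $C_1=0$.

Take $N=N_j$ with $j$ large. Let $\mathcal E$ be the event that
$w_1(1/2)\ge N^{1/3}$ and that all components of $\xi$, in all steps, are at most
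$\sqrt{2\ln N}$ in modulus. Let $\tilde\Pb$ be the law under which the first
component of $\xi$ has mean $4N^{-1/6}$ in the first $N/2$ steps. Under
$\tilde\Pb$ the mean of $w_1(1/2)$ is $2N^{1/3}$, and the Gaussian tail bound gives
$\tilde\Pb(\mathcal E)\to1$. Since $\E(d\tilde\Pb/d\Pb)^2=\exp(8N^{2/3})$, the
Cauchy--Schwarz inequality yields
\[
\Pb(\mathcal E)\ge\tfrac14\exp(-8N^{2/3}).
\]
On $\mathcal E$ no truncation occurs, so both schemes have $e_0=\Delta w$ and
$|e_i|\le1$. The drift vanishes for $t\le1/2$. Thus $X_{N/2}=w(1/2)$ and
$N^{1/3}\le|X_{N/2}|\le N$.

Consider a step on $\mathcal E$ from a point with $N^{1/3}/2\le|x|\le2^NN$. By
Lemma~\ref{lem:stage}, $|Y_i|\le K|x|\le4^N=r_{j+1}$, so the terms of $a$ beyond
the $j$-th vanish at the stages. The terms before the $j$-th contribute
$o(|Y_i|)$ to $F_i$, uniformly as $j\to\infty$. Hence
$|F_i|\le2\varepsilon_0|Y_i|$. By the choice of $\varepsilon_0$,
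\[
|Y_i-x|\le|x|/2,\qquad|\bar X-x|\le|x|/2 .
\]
If the step starts at $t_k$ with $k>N/2$, then $\chi=1$ in the $j$-th term and
$|Y_i|\ge r_*r_j$. So $F_i=z_iY_i+o(|x|)$ and $\bar X=\mathcal R(z)x+o(|x|)$. Put
$\vartheta=(1+|\mathcal R(z)|)/2>1$. By induction the scheme stays in the stated
range of $|x|$, and $|X_N|\ge\vartheta^{N/2-1}$ on $\mathcal E$. Therefore
\[
\E|X_N|^p\ge\tfrac14\exp(-8N^{2/3})\,\vartheta^{p(N/2-1)}\to\infty
\quad\text{along }N=N_j . \qquad\square
\]

\section{Proofs of Lemmas~\ref{lem:poly}--\ref{lem:mom}}\label{app:lem}

\noindent\textbf{Proof of Lemma~\ref{lem:poly}.} Let $n\ge1$ bound the degree of
$a$. Let $\mathcal M$ be the closed cone of monotone polynomial maps
$f:\R^2\to\R^2$ of degree at most $n$ with $f(0)=0$ and $\nabla f(0)$ symmetric.
Put $\ell(f)=f_1(1,0)+f_2(0,1)$. Both terms are nonnegative on $\mathcal M$. We
show that $\ell(f)=0$ implies $f=0$.

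The nondecreasing polynomials $f_1(\cdot,0)$ and $f_2(0,\cdot)$ vanish at $0$ and
$1$, hence identically. Monotonicity at the points $(\alpha,0)$ and $(0,\beta)$
then reads
\[
\alpha f_1(0,\beta)+\beta f_2(\alpha,0)\le0 .
\]
The left side has a maximum at $\alpha=0$, so
$f_1(0,\beta)=-\beta\,\partial_1f_2(0)$. Thus $\partial_2f_1(0)=-\partial_1f_2(0)$,
and by symmetry both vanish. So $f_1(0,\cdot)=0$, and likewise $f_2(\cdot,0)=0$.
Now $f$ vanishes on both axes, and $(y-y',f(y))\ge0$ for every $y'$ on them. This
forces $f(y)=0$. By compactness, all coefficients of any $f\in\mathcal M$ are
bounded by $K\ell(f)$.

Let $g(x)=(C_1+1)x-a(x)+a(0)-Wx$, where the skew matrix $W$ is chosen to make
$\nabla g(0)$ symmetric. Then $g$ is monotone and $D(x)=(x,g(x))$. For
$u,v\in\R^d$ the map
\[
f(\alpha,\beta)=\bigl((u,g(\alpha u+\beta v)),\,(v,g(\alpha u+\beta v))\bigr)
\]
belongs to $\mathcal M$, and $\ell(f)=D(u)+D(v)$. Consequently, for
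$|\alpha|,|\beta|\le1$,
\begin{equation}\label{quasi}
D(\alpha u+\beta v)+|(v,g(u))|\le K\bigl(D(u)+D(v)\bigr).
\end{equation}

Write $D=D_2+\dots+D_{n+1}$ as a sum of homogeneous parts. Taking $v=0$ in
\eqref{quasi} and varying $\alpha$, we get $|D_j(u)|\le KD(u)$ for each $j$. Let
$E$ be the set of $v$ with $D_j(v)=0$ for all $j\ge3$. Equivalently,
$D(rv)=O(r^2)$ as $r\to\infty$. By \eqref{quasi}, $E$ is a subspace. Let $Q$ be
the orthogonal projection onto $E$, and $P=I-Q$.

On the unit sphere of $E^\perp$ we have $\max_{j\ge3}|D_j|\ge c$ by compactness.
So $D(y)\ge c|y|^3$ for $y\in E^\perp$ with $|y|\ge1$. The same bound holds for
$|y|\le1$ because $D(y)\ge|y|^2$. By \eqref{quasi},
\[
|Px|^3\le KD(Px)\le K\bigl(D(x)+D(Qx)\bigr)\le KD(x),
\]
since $D(Qx)\le K|x|^2$. Next use \eqref{quasi} with $u=x$ and $v\in E$ of length
$\sqrt{D(x)}$. This gives $|Qg(x)|\le K\sqrt{D(x)}$. The map $a+g$ is affine and
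$|x|\le\sqrt{D(x)}$, so \eqref{struct} follows. If $P=0$, then $D$ is quadratic,
and \eqref{struct} shows that $a$ is affine.

Finally let $|y|+h|a(y)|\le K\varrho$ with $\varrho\ge h^{-4}$. Then
$D(y)\le K\varrho^2/h$, so
\[
|Py|\le K(\varrho^2/h)^{1/3}\le Kh\varrho .
\]
This improves the bound on $D$:
\[
D(y)\le K\varrho^2+|Py|\,|a(y)|+|y|\,|Qa(y)|\le K\varrho^2+K\varrho\sqrt{D(y)} .
\]
Hence $D(y)\le K\varrho^2$ and $|Qa(y)|\le K\varrho$. By \eqref{khas},
$|\sigma(t,y)|^2\le K(1+D(y))$, and \eqref{graph} is proved. $\square$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:stage}.} By
Assumption~\ref{as:rk}, $A$ is invertible and $v^\top\Lambda A^{-1}v\ge c|v|^2$.
The system is equivalent to
\[
\Lambda A^{-1}Y-\Lambda F(Y)=\Lambda A^{-1}u .
\]
For small $hC_1$ the left side is continuous and strongly monotone in $Y$, with
constant $c/2$. It is therefore a bijection with Lipschitz inverse. The bound for
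$F$ follows from $F=A^{-1}(Y-u)$. To obtain \eqref{stage}, compare with
$Y'_i\equiv y$, which is the solution for $u_i'=y-h\sum_jA_{ij}a(t^j,y)$, and take
$y=0$ and $y=x$. $\square$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:inner}.} In case (N1),
\eqref{crude} follows from $|\bar X|\le K(1+|x|+|e|)$. In case (N2), \eqref{khas}
and \eqref{stage} give $|\Psi|^2+h|S|^2\le KU(x)$, and \eqref{crude} follows from
\eqref{gauss}.

Let $|x|\le h^{-\gamma}$, so that $(1+|x|)^{\varkappa+1}\le Kh^{-1/4}$. By
\eqref{stage} and Assumption~\ref{as:sde}(iii),
\[
|a(t,x)|+|\sigma(t,x)|\le Kh^{-1/4},\qquad
|\Psi-x-ha(t,x)|\le Kh^{5/4},\qquad |S-\sigma(t,x)|\le Kh^{1/4}.
\]
Together with \eqref{khas} this gives $|\Psi|^2+(2p-1)h|S|^2\le|x|^2+KhU(x)$. In
case (N2) we conclude by \eqref{gauss}. In case (N1),
\[
|F_j-F_j^0|\le Kh(1+|x|+|e|)^{\varkappa}|e|,
\]
so $\|F_j-F_j^0\|_p\le Kh$. Thus $\bar X-\Psi$ is small, and we conclude by
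\eqref{Z}. $\square$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:mom}.} Applying \eqref{good} up
to time $\tau_0$ gives
\[
\E U(X_{k\wedge\tau_0})^p\le(1+Kh)^k\,\E U(X_0)^p\le K .
\]
This is the first bound in \eqref{stop}. By Markov's inequality it also gives
$\Pb(\tau_0\le N)\le Kh^{2\gamma p}$ for every $p$, which is the second. Under the
additional hypotheses,
\[
\E U(X_{k+1})^{2p}\le(1+Kh)\,\E U(X_k)^{2p}+Kh^{-16p},
\]
so $\E U(X_k)^{2p}\le Kh^{-16p-1}$. By the Cauchy--Schwarz inequality and
\eqref{stop},
\[
\E\bigl[U(X_k)^p;\,\tau_0\le k\bigr]\le K\bigl(h^{-16p-1}\,\Pb(\tau_0\le N)\bigr)^{1/2}\le K .
\qquad\square
\]

\end{document}
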